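\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}

\title[A strict $B_\infty$-model]{A strict $B_\infty$-model for the derived
endomorphism algebra of the tensor unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

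\begin{document}

\begin{abstract}
Take an abelian monoidal category with enough projectives, in which tensoring
on the left with a projective is exact. By a theorem of Lowen and Van den
Bergh, the derived endomorphism algebra of its unit is
$A_\infty$-quasi-isomorphic to a $B_\infty$-algebra. We give a short proof which
yields an ordinary quasi-isomorphism of dg-algebras. Our $B_\infty$-algebra sits
inside the classical Hochschild complex of a dg-algebra. That dg-algebra is a
free resolution of $\Hom(P,P\otimes-)$, where $P$ is a projective resolution
of the unit.
\end{abstract}

\maketitle

\section{Introduction}
We work over an arbitrary commutative ring $k$. Gerstenhaber
\cite{gerstenhaber} found that the Hochschild cohomology of an algebra is
graded commutative and carries a Lie bracket. Both facts come from a structure
on cochains: the differential, the cup product and the braces make the
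Hochschild complex into a $B_\infty$-algebra \cite{GV,GJ,voronov}.

\medskip

The Hochschild cohomology of a $k$-projective algebra is the $\Ext$-algebra of
the unit in its category of bimodules, so one expects a similar structure for
the unit $I$ of other monoidal categories $\Ascr$. Brackets on
$\Ext^\ast_\Ascr(I,I)$ were constructed by Hermann \cite{hermann}, following
Schwede \cite{schwede}, and by Volkov and Witherspoon \cite{VW}. Before passing
to cohomology, there is a simplicial result of Kock and To\"en \cite{KT}, there
are linear results of Shoikhet \cite{shoikhet1,shoikhet2}, and there is the
main theorem of Lowen and Van den Bergh \cite[Theorem 1.1]{LVdB}. This note
gives a simpler proof of that theorem, in the following sharper form.

\begin{theorem}[see \S\ref{sec:proofs}]\label{th:intro}
Let $(\Ascr,\otimes,I)$ be an abelian monoidal category with enough
projectives, such that $X\otimes-$ is exact whenever $X$ is projective. Let
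$P\to I$ be a projective resolution. Then there are a $B_\infty$-algebra $\BB$,
whose underlying $A_\infty$-algebra is a unital dg-algebra, and a
quasi-isomorphism of unital dg-algebras
\[
\BB\longrightarrow\End_\Ascr(P)=\REnd_\Ascr(I).
\]
\end{theorem}

A quasi-isomorphism of dg-algebras is in particular an
$A_\infty$-quasi-isomorphism, which is what \cite{LVdB} asserts under the same
hypotheses.

\medskip

The proof in \cite{LVdB} equips $P$ with an $A_\infty$-coalgebra structure by
obstruction theory (see also \cite{NVW}). This structure is used to twist the
$B_\infty$-algebra attached to a properad, and the resulting co-Hochschild
complex is compared with $\End_\Ascr(P)$ through a spectral sequence and an
$A_\infty$-module structure on $P$. Higher homotopies enter because $P$ need
not be a coalgebra, or equivalently because $\Hom(P,-)$ need not be lax
monoidal.

We observe that the quasi-isomorphic functor $\Hom(P,P\otimes-)$ is
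\emph{always} lax monoidal, by composition of maps, and that its value at $I$
is $\End_\Ascr(P)$. Concretely,
\[
F=\bigoplus_{n\ge0}\Hom(P,P\otimes P^{\otimes n})
\]
is a dg-algebra on which the maps between tensor powers of $P$ act. We replace
$F$ by a free resolution $R$, and let $\BB$ consist of the normalised
Hochschild cochains of $R$ which commute with this action. These cochains
inherit the classical $B_\infty$-structure. By Yoneda's lemma, those of any
fixed positive arity form an acyclic complex. Only arity zero is left, and it
is quasi-isomorphic to $\End_\Ascr(P)$. Thus no $A_\infty$-coalgebras,
$A_\infty$-modules, properads or spectral sequences are needed.

\medskip

Several ingredients are borrowed. The plan of projecting a complex of
Hochschild type onto its arity zero part is that of \cite{LVdB}. Hochschild
complexes made of natural transformations were introduced for monoidal functors
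by Davydov \cite{davydov} and Yetter \cite{yetter1}, and for lax ones see
\cite{yetter2}. Their brace structure is in Maszczyk \cite{maszczyk}, and
Proposition \ref{prop:natural} below is a dg version of it. The algebra $F$ is
the convolution algebra of a coendomorphism coalgebra, as in Tannaka duality.
The resolution $R$ is built by Tate's method of killing cycles \cite{tate}; it
is a hands-on case of cofibrant replacement of monoids \cite{SS}, for Day
convolution \cite{day}. What we believe to be new is the use of $F$ and $R$ to
model $\REnd_\Ascr(I)$.

The algebra $R$ is large, so the model of \cite{LVdB} remains better suited to
computation. That paper also has a separate theorem comparing co-Hochschild
and Hochschild complexes in categories of bimodules, which we do not treat.

\section{Notation and conventions}\label{sec:conv}
Categories are $k$-linear and their tensor products are bilinear. Differentials
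have degree $1$, dg-algebras are unital, and the Koszul sign rule is in force.
In particular, in a monoidal dg-category we have the interchange law
\begin{equation}\label{eq:interchange}
(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb'.
\end{equation}
Associativity and unit constraints are suppressed, by Mac Lane's coherence
theorem. Tensor powers of $k$-modules are taken over $k$.

We write $s:X\to\Sigma X$ for the suspension map, of degree $-1$. A dg-algebra
is regarded as an $A_\infty$-algebra through $b_1(sx)=-s\,dx$ and
$b_2(sx,sy)=(-1)^{|x|}s(xy)$.

A \emph{$B_\infty$-structure} on a graded $k$-module $B$ consists of a
differential $Q$ and a product $m$ which make the tensor coalgebra
$T^c(\Sigma B)$ into a dg-bialgebra, with the empty tensor as unit. It is
determined by the components
\[
Q^r:(\Sigma B)^{\otimes r}\to\Sigma B,\qquad
m^{r,t}:(\Sigma B)^{\otimes r}\otimes_k(\Sigma B)^{\otimes t}\to\Sigma B,
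\]
and the $Q^r$ form the underlying $A_\infty$-structure. The axioms amount to
identities between these components. Hence a graded submodule which is stable
under all of them is again a $B_\infty$-algebra.

\section{The Hochschild complex}\label{sec:hoch}
Everything in this section is classical. The Hochschild complex $\CC(R)$ of a
dg-algebra $R$ is given by
$\Sigma\CC(R)=\prod_{n\ge0}\Hom_k((\Sigma R)^{\otimes n},\Sigma R)$, and we
call $n$ the \emph{arity}. It contains $b=b_1+b_2$ and carries the braces
\[
\phi\{\psi_1,\dots,\psi_r\}=\sum_{i_0,\dots,i_r\ge0}\phi\circ
(\id^{\otimes i_0}\otimes\psi_1\otimes\id^{\otimes i_1}\otimes\cdots
\otimes\psi_r\otimes\id^{\otimes i_r}).
\]

\begin{proposition}[\cite{GJ,GV,voronov}]\label{prop:classical}
There is a $B_\infty$-structure on $\CC(R)$ whose only non-zero components are
$m^{0,1}=\id$ and
\begin{gather*}
m^{1,r}(\phi;\psi_1,\dots,\psi_r)=\phi\{\psi_1,\dots,\psi_r\}\quad(r\ge0),\\
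Q^1\phi=b\{\phi\}-(-1)^{|\phi|}\phi\{b\},\qquad Q^2(\phi,\psi)=b\{\phi,\psi\}.
\end{gather*}
\end{proposition}

\begin{proof}
We recall the argument, to make clear that it works over any $k$. The coalgebra
map with the given components is
\[
m(\psi_1\cdots\psi_r,\chi_1\cdots\chi_t)=\sum\pm\;
\chi\cdots\chi\;\psi_1\{\chi,\dots,\chi\}\;\chi\cdots\chi\;
\psi_r\{\chi,\dots,\chi\}\;\chi\cdots\chi,
\]
where the $\chi_j$ are distributed in all order preserving ways.
Associativity may be tested after projecting to $\Sigma\CC(R)$. There the only
non-trivial case is
$\phi\{\psi_1,\dots,\psi_r\}\{\chi_1,\dots,\chi_t\}
=\phi\{m(\psi_1\cdots\psi_r,\chi_1\cdots\chi_t)\}$,
which holds since each $\chi_j$ is inserted either into $\phi$ or into some
$\psi_i$. Finally $b$ is primitive and $m(b,b)=b\{b\}=0$. So the commutator
$Q=[b,-]$ is a derivation and a coderivation of square zero, and it has the
stated components.
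\end{proof}

From now on we remove the suspensions and write
$\CC(R)=\prod_n\Sigma^{-n}\Hom_k(R^{\otimes n},R)$. We use three features of
the formulas above.
\begin{enumerate}
\item[(H1)] $Q^1$ and $Q^2$ make $\CC(R)$ into a dg-algebra under the cup
product. The projection $\CC(R)\to R$ onto arity zero is a morphism of
dg-algebras.
\item[(H2)] The differential is $\partial+\delta$, where $\partial$ is up to
sign the differential of $\Hom_k(R^{\otimes n},R)$ and $\delta$ raises arity by
one. The map $\delta$, the cup product and the braces are signed sums of
iterated \emph{insertions}
$\phi\circ(\id^{\otimes i}\otimes\psi\otimes\id^{\otimes j})$ of the given
cochains and the multiplication of~$R$.
\item[(H3)] Call a cochain \emph{normalised} if it vanishes whenever one of its
arguments is~$1$. Normalised cochains are stable under all operations. This is
clear except for $\delta$, where the two terms in which $1$ gets multiplied
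cancel.
\end{enumerate}

\section{Modules, algebras and natural cochains}\label{sec:modules}
In this section $\Mscr$ is a strict monoidal dg-category with objects
$0,1,2,\dots$ and with $m\otimes n=m+n$. We write $\id_n$ for the identity of
$n$.

\subsection{Generalities}
A \emph{module} $N$ is a dg-functor from $\Mscr$ to complexes of $k$-modules.
We identify it with the complex $\bigoplus_nN(n)$ and say that the elements of
$N(n)$ have \emph{weight} $n$. The action of $a\in\Mscr(m,n)$ on $x\in N(m)$ is
written $ax$.

Let $X,N$ be modules. A homogeneous $k$-linear map $\phi:X^{\otimes n}\to N$ is
\emph{natural} if it preserves the total weight and satisfies
\begin{equation}\label{eq:natural}
\phi(a_1x_1,\dots,a_nx_n)=(-1)^\kappa(a_1\otimes\cdots\otimes a_n)\,
\phi(x_1,\dots,x_n),
\end{equation}
where $\kappa=\sum_i|a_i|(|\phi|+|x_1|+\dots+|x_{i-1}|)$ gives the Koszul sign.
For $n=0$ a natural map is just an element of $N(0)$. Since the action is a
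chain map, the natural maps form a subcomplex of $\Hom_k(X^{\otimes n},N)$. For
$n=1$ this is the usual complex $\Hom_\Mscr(X,N)$. Yoneda's lemma says that
$\Hom_\Mscr(\Mscr(m,-),N)=N(m)$.

\begin{definition}
An \emph{$\Mscr$-algebra} is a module $R$ together with a dg-algebra structure
whose unit and multiplication are natural. Thus $1\in R(0)$,
$R(m)R(n)\subset R(m+n)$ and
\begin{equation}\label{eq:algebra}
(ax)(by)=(-1)^{|b||x|}(a\otimes b)(xy).
\end{equation}
\end{definition}

This is the same as a lax monoidal dg-functor. Note that $R(0)$ is a
dg-algebra.

\subsection{Natural cochains}
For an $\Mscr$-algebra $R$ and a module $N$, let $\CC^n_\Mscr(R,N)$ be the
complex of normalised natural maps $R^{\otimes n}\to N$. In particular
$\CC^0_\Mscr(R,N)=N(0)$.

\begin{proposition}\label{prop:natural}
$\CC_\Mscr(R):=\prod_{n\ge0}\Sigma^{-n}\CC^n_\Mscr(R,R)$ is a
$B_\infty$-subalgebra of $\CC(R)$. The projection $q:\CC_\Mscr(R)\to R(0)$ onto
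arity zero is a surjective morphism of dg-algebras.
\end{proposition}

\begin{proof}
The insertion of a natural map $\psi$ into a natural map $\phi$ is natural: use
\eqref{eq:natural} to move the $a_i$ first out of $\psi$ and then out of
$\phi$. The multiplication is natural, and $\partial$ preserves natural maps.
Now apply (H1), (H2) and (H3).
\end{proof}

\subsection{Semi-free resolutions}
A module is \emph{semi-free} if, as a graded module, it is a direct sum
$\bigoplus_e\Mscr(\wt e,-)\,e$ over a basis of homogeneous elements $e$, which
can be well-ordered so that each $de$ involves only earlier basis elements. The
next lemma is standard (compare \cite[\S3]{keller}).

\begin{lemma}\label{lem:homotopy}
A quasi-isomorphism between semi-free modules is a homotopy equivalence.
\end{lemma}

\begin{proof}
Its cone is semi-free and acyclic. We define a contracting homotopy $\sigma$ of
the cone by induction along the basis: $e-\sigma(de)$ is a cocycle, so we may
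choose $\sigma(e)$ with $d\sigma(e)=e-\sigma(de)$.
\end{proof}

\begin{lemma}\label{lem:resolution}
For every $\Mscr$-algebra $F$ there is a quasi-isomorphism of $\Mscr$-algebras
$p:R\to F$ such that the module $R$ is semi-free on a basis containing~$1$.
\end{lemma}

\begin{proof}
Suppose given a set of letters, each with a weight and a degree. The weight and
degree of a word are the sums over its letters. Put
\[
R=\bigoplus_w\Mscr(\wt w,-)\,w,\qquad
(aw)(bw')=(-1)^{|b||w|}(a\otimes b)\,ww',
\]
where $w$ runs through all words, including the empty word $1$. This product is
associative, and it satisfies \eqref{eq:algebra} by \eqref{eq:interchange}.
A differential on $R$ is specified by its values on letters, using the Leibniz
rules for the product and the action. A morphism $p:R\to F$ is likewise
specified by its values on letters. The equations $d^2=0$ and $dp=pd$ need only
be checked on letters.

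Let $R_0$ have no letters. Given $p:R_i\to F$, consider all pairs $(z,f)$, where
$z\in R_i(n)$ is a cocycle of degree $j+1$, the element $f\in F(n)$ has degree
$j$, and $p(z)=df$. For each such pair adjoin a letter $x$ of weight $n$ and
degree $j$, with $dx=z$ and $p(x)=f$. Call the result $R_{i+1}$, and let
$R=\bigcup_iR_i$. The pairs with $z=0$ show that $p:R\to F$ is surjective on
cohomology. It is injective on cohomology, since a cocycle $z\in R_i$ with
$p(z)$ exact becomes exact in $R_{i+1}$.

To see that $R$ is semi-free, define heights by induction on $i$. The height of
a word is the sum of the heights of its letters, and the height of a letter $x$
is any positive integer exceeding the heights of the finitely many words which
occur in $dx$. By the Leibniz rule, $dw$ involves only words of smaller height
than $w$. So any well-ordering of the words which refines height will do.
\end{proof}

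\section{The $B_\infty$-structure on $\REnd$}\label{sec:main}
\subsection{Introduction}
We deduce Theorem \ref{th:intro} from the following statement, in which no
abelian category appears.

\begin{theorem}\label{th:main}
Let $(\Dscr,\otimes,I)$ be a monoidal dg-category and let $\epsilon:P\to I$ be a
closed morphism of degree zero. Assume that for all $i,j\ge0$ the map
\begin{equation}\label{eq:hyp}
\Dscr(P,P^{\otimes(i+1+j)})\longrightarrow\Dscr(P,P^{\otimes(i+j)})
\end{equation}
induced by $\id^{\otimes i}\otimes\epsilon\otimes\id^{\otimes j}$ is a
quasi-isomorphism. Then there are a dg-algebra $R$, a $B_\infty$-subalgebra
$\BB\subset\CC(R)$ containing $1$, and a quasi-isomorphism of dg-algebras
$\BB\to\Dscr(P,P)$.
\end{theorem}

\subsection{Proofs}\label{sec:proofs}
We apply \S\ref{sec:modules} with
$\Mscr(m,n)=\Dscr(P^{\otimes m},P^{\otimes n})$, so that
$\epsilon\in\Mscr(1,0)$. Put
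\[
F(n)=\Dscr(P,P\otimes P^{\otimes n}).
\]
For $a\in\Mscr(m,m')$, $f\in F(m)$ and $g\in F(n)$ define
\[
af=(\id_1\otimes a)\circ f,\qquad fg=(f\otimes\id_n)\circ g.
\]

\begin{lemma}\label{lem:F}
$F$ is an $\Mscr$-algebra, and $F(0)=\Dscr(P,P)$ as a dg-algebra. The formula
$\pi(f)=(\epsilon\otimes\id_n)\circ f$, for $f\in F(n)$, defines a
quasi-isomorphism of modules $\pi:F\to\Mscr(1,-)$ with $\pi(1)=\epsilon$.
\end{lemma}

\begin{proof}
The product satisfies the Leibniz rule, has unit $\id_1$, and is composition in
weight zero. For $h\in F(l)$, both $(fg)h$ and $f(gh)$ equal
$(f\otimes\id_{n+l})\circ(g\otimes\id_l)\circ h$. For $b\in\Mscr(n,n')$, the
interchange law gives
\begin{align*}
(af)(bg)&=(\id_1\otimes a\otimes\id_{n'})\circ(f\otimes\id_{n'})\circ
(\id_1\otimes b)\circ g\\
&=(-1)^{|b||f|}(\id_1\otimes a\otimes b)\circ(f\otimes\id_n)\circ g,
\end{align*}
which is \eqref{eq:algebra}. The same law shows that $\pi$ is natural. It is a
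quasi-isomorphism by \eqref{eq:hyp} with $i=0$.
\end{proof}

Choose $p:R\to F$ as in Lemma \ref{lem:resolution}. Both $R$ and $\Mscr(1,-)$
are semi-free, so by Lemma \ref{lem:homotopy}
\begin{equation}\label{eq:u}
u=\pi p:R\to\Mscr(1,-)\quad\text{is a homotopy equivalence with }u(1)=\epsilon.
\end{equation}
Call a module $N$ \emph{local} if $\id_m\otimes\epsilon:N(m+1)\to N(m)$ is a
quasi-isomorphism for every $m\ge0$. Acyclic modules are local. By
\eqref{eq:hyp} with $j=0$ the module $\Mscr(1,-)$ is local, and hence so is $R$.

\begin{proposition}\label{prop:acyclic}
If $N$ is local, then $\CC^n_\Mscr(R,N)$ is acyclic for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $N_m$ be the module with $N_m(l)=N(m+l)$, on which $b$ acts as
$\id_m\otimes b$. Put
\[
(DN)(m)=\{\phi\in\Hom_\Mscr(R,N_m)\mid\phi(1)=0\}.
\]
Then $DN$ is a module, with $(a\phi)(y)=(a\otimes\id_l)\phi(y)$ for
$y\in R(l)$. Sending $\phi$ to the map
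$(x_1,\dots,x_{n-1})\mapsto\phi(x_1,\dots,x_{n-1},-)$ gives an isomorphism of
complexes
\[
\CC^n_\Mscr(R,N)\cong\CC^{n-1}_\Mscr(R,DN).
\]
Indeed, by \eqref{eq:interchange}, condition \eqref{eq:natural} may be checked
separately for the last variable and for the other variables. Thus
$\CC^n_\Mscr(R,N)\cong(D^nN)(0)$. As acyclic modules are local, it suffices to
show that $DN$ is acyclic whenever $N$ is local.

Consider the maps
\[
N(m+1)=\Hom_\Mscr(\Mscr(1,-),N_m)\xrightarrow{\ -\circ u\ }\Hom_\Mscr(R,N_m)
\xrightarrow{\ \phi\mapsto\phi(1)\ }N(m).
\]
By \eqref{eq:u}, the first is a homotopy equivalence and the composite is the
action of $\id_m\otimes\epsilon$. So the second is a quasi-isomorphism. It is
also surjective, because $1$ belongs to a basis of $R$. Therefore its kernel
$(DN)(m)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\BB=\CC_\Mscr(R)$. Proposition \ref{prop:natural} and Lemma \ref{lem:F}
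give morphisms of dg-algebras
\[
\BB\xrightarrow{\ q\ }R(0)\xrightarrow{\ p\ }F(0)=\Dscr(P,P),
\]
where $p$ is a quasi-isomorphism and $q$ is surjective. It remains to see that
$\ker q=\prod_{n\ge1}\Sigma^{-n}\CC^n_\Mscr(R,R)$ is acyclic. Let
$(\phi_n)_{n\ge1}$ be a cocycle for $\partial+\delta$, and put $\psi_0=0$.
Inductively, $\phi_n-\delta\psi_{n-1}$ is $\partial$-closed. Since $R$ is local,
Proposition \ref{prop:acyclic} provides $\psi_n$ with
$\partial\psi_n=\phi_n-\delta\psi_{n-1}$. Then $(\phi_n)_{n\ge1}$ is the
coboundary of $(\psi_n)_{n\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro}]
Let $\Dscr$ be the monoidal dg-category of right bounded complexes over $\Ascr$,
and let $\epsilon:P\to I$ be the given resolution. We check \eqref{eq:hyp}.

If $Z\in\Dscr$ is acyclic, then $P\otimes Z$ is the total complex of a double
complex with exact rows which is right bounded in both directions. So it is
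acyclic. Passing to cones, we see that $P\otimes-$ preserves
quasi-isomorphisms. Hence all $\id^{\otimes n}\otimes\epsilon$ are
quasi-isomorphisms, and so are their composites
$\epsilon^{\otimes n}:P^{\otimes n}\to I$. The map
$\id^{\otimes i}\otimes\epsilon\otimes\id^{\otimes j}$ commutes with these
augmentations, so it is a quasi-isomorphism too. Finally $\Dscr(P,-)$ preserves
quasi-isomorphisms, because $P$ is a right bounded complex of projectives. Thus
Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}
The tensor powers of $P$ were not assumed to be projective, and nothing was
assumed to be flat over $k$. Moreover, Theorem \ref{th:main} allows
$\Dscr(P,P)$ to have cohomology in negative degrees, whereas the obstruction
argument of \cite{LVdB} uses $\Ext^{<0}_\Ascr(I,I)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{davydov}
A.~Davydov, \emph{Twisting of monoidal structures}, arXiv:q-alg/9703001.

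\bibitem{day}
B.~Day, \emph{On closed categories of functors}, Lecture Notes in Math.
\textbf{137}, Springer, 1970, 1--38.

\bibitem{gerstenhaber}
M.~Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann.
of Math. \textbf{78} (1963), 267--288.

\bibitem{GV}
M.~Gerstenhaber and A.~Voronov, \emph{Homotopy $G$-algebras and moduli space
operad}, Int. Math. Res. Not. (1995), no.~3, 141--153.

\bibitem{GJ}
E.~Getzler and J.~D.~S. Jones, \emph{Operads, homotopy algebra and iterated
integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem{hermann}
R.~Hermann, \emph{Monoidal categories and the Gerstenhaber bracket in
Hochschild cohomology}, arXiv:1403.3597.

\bibitem{keller}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{27} (1994), 63--102.

\bibitem{KT}
J.~Kock and B.~To\"en, \emph{Simplicial localization of monoidal structures,
and a non-linear version of Deligne's conjecture}, arXiv:math/0304442.

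\bibitem{LVdB}
W.~Lowen and M.~Van den Bergh, \emph{The $B_\infty$-structure on the derived
endomorphism algebra of the unit in a monoidal category}, Int. Math. Res. Not.
(2023), no.~2, 1690--1729; arXiv:1907.06026.

\bibitem{maszczyk}
T.~Maszczyk, \emph{Deformations of monoidal functors}, arXiv:1103.5121.

\bibitem{NVW}
C.~Negron, Y.~Volkov and S.~Witherspoon, \emph{$A_\infty$-coderivations and the
Gerstenhaber bracket on Hochschild cohomology}, arXiv:1805.03167.

\bibitem{schwede}
S.~Schwede, \emph{An exact sequence interpretation of the Lie bracket in
Hochschild cohomology}, J. Reine Angew. Math. \textbf{498} (1998), 153--172.

\bibitem{SS}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

\bibitem{shoikhet1}
B.~Shoikhet, \emph{Differential graded categories and Deligne conjecture},
arXiv:1303.2500.

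\bibitem{shoikhet2}
B.~Shoikhet, \emph{Graded Leinster monoids and generalized Deligne conjecture
for $1$-monoidal abelian categories}, arXiv:1504.02552.

\bibitem{tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math.
\textbf{1} (1957), 14--27.

\bibitem{VW}
Y.~Volkov and S.~Witherspoon, \emph{Graded Lie structure on cohomology of some
exact monoidal categories}, arXiv:2004.06225.

\bibitem{voronov}
A.~Voronov, \emph{Homotopy Gerstenhaber algebras}, Conf\'erence Mosh\'e Flato
1999, vol.~2, Kluwer, 2000, 307--331.

\bibitem{yetter1}
D.~Yetter, \emph{Braided deformations of monoidal categories and Vassiliev
invariants}, arXiv:q-alg/9710010.

\bibitem{yetter2}
D.~Yetter, \emph{Abelian categories of modules over a (lax) monoidal functor},
arXiv:math/0112307.

\end{thebibliography}

\end{document}
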